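\documentclass[a4paper,final]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\C}{\mathcal{C}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\qAC}{\mathsf{qAC}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\QI}{\textup{\textsc{QIso}}}
\newcommand{\Parity}{\textup{\textsc{Parity}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{On the Constant-Depth Complexity of the Quasigroup Isomorphism Problem}
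\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We study how large a Boolean circuit of constant depth must be in order to
  decide whether two multiplication tables of order $n$ describe isomorphic
  quasigroups. Size $n^{\bigO(\log n)}$ is known to suffice, so no lower bound
  can come from a reduction from $\Parity$. Superpolynomial lower bounds were
  known for depth two, and it was open whether the problem belongs to $\AC^0$.
  We show that it does not: for every fixed $d$, circuits of depth $d$ need
  size $n^{\Omega((\log\log n)^{1/3^d})}$. The same bound holds for isotopy of
  Latin squares, for isomorphism of Steiner triple systems and of Latin square
  graphs, and for affine equivalence of Boolean functions. The proof uses
  a generator argument, phrased with Fleischer's Cayley circuits, to show that
  an isotopy class meets a certain family of loops in few members. A switching
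  lemma for restrictions with a hidden linear symmetry group then shows that a
  small circuit accepts too many members of this family. We also explain why
  the method does not reach groups.
\end{abstract}

\section{Introduction}

In the \emph{quasigroup isomorphism problem}, two Latin squares are read as
multiplication tables, and one has to find out whether they agree up to a
renaming of the elements. In 1978, Miller showed that $n^{\log n + \bigO(1)}$
steps are enough for tables of order $n$~\cite{Miller78}. His algorithm rests on
an observation he credits to Tarjan: a quasigroup has a generating set of
logarithmic size, and an isomorphism is determined by its values on such a set.
We are concerned with the circuit complexity of this problem.

\medskip
\noindent
\begin{tabularx}{\textwidth}{lX}
  \toprule
  $\QI$ & \\
  \midrule
  \textsf{Input}: & The Cayley tables of two quasigroups $Q_1$ and $Q_2$ of order $n$ \\
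  \textsf{Question}: & Are $Q_1$ and $Q_2$ isomorphic? \\
  \bottomrule
\end{tabularx}
\medskip

There are two reasons for our interest. First, $\QI$ contains the isomorphism
problems for groups and for Steiner triple systems, and it is closely tied to
isomorphism of a large family of strongly regular graphs. No polynomial-time
algorithm for it has been published, to our knowledge, and yet it has not been
separated from $\AC^0$.

Second, the usual route to such a separation is closed. The problem has
constant-depth circuits of quasi-polynomial size, so $\Parity$ does not reduce
to it. A direct argument by random restrictions also meets an obstacle. If most
of each table is fixed at random, then the fixed parts already rule out an
isomorphism, and the restricted problem is as trivial as the restricted circuit.

\subparagraph{Related Work.}

Wolf placed $\QI$ in $\NC^2$ with $\bigO(\log^2 n)$ nondeterministic
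bits~\cite{Wolf94}. Chattopadhyay, Tor\'an and Wagner reduced the depth to
$\bigO(\log\log n)$ and deduced that neither $\Parity$ nor graph isomorphism is
$\AC^0$-reducible to it~\cite{CTW13}. Levet extended this to Latin square graphs
and Steiner designs~\cite{Levet23}.

Fleischer introduced \emph{Cayley circuits}, algebraic circuits that receive
the multiplication table as part of their input~\cite{Fleischer18}. He combined
them with the short straight-line programs of Babai and
Szemer\'edi~\cite{BabaiS84} to put the membership problem for groups into
$\qAC^0$. Building on this approach, Collins, Grochow, Levet and Wei\ss{}
obtained constant-depth circuits of size $n^{\bigO(\log n)}$ for
$\QI$~\cite{CGLW25}. They left open whether polynomial size is possible.
The closest earlier result is due to Grochow, Karde\c{s} and
Levet~\cite{GKL26}, who proved a superpolynomial lower bound for group
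isomorphism, and hence for $\QI$, against circuits of depth two. We know of no
such bound for any larger depth.

Other problems in $\qAC^0$ have been separated from $\AC^0$, notably small
distance connectivity~\cite{BIP98} and the detection of small
cliques~\cite{Rossman08}. We do not reduce from these problems. Our proof follows
the layer-by-layer scheme of Furst, Saxe and Sipser~\cite{FSS84} and of
Ajtai~\cite{Ajtai83}. It uses the sunflower argument of Erd\H{o}s and
Rado~\cite{ER60} and Razborov's replacement of a sunflower by its
kernel~\cite{Razborov85}. Restrictions with limited independence go back to
Ajtai and Wigderson~\cite{AW85}.

\subparagraph{Our Contributions.}

We prove that $\QI$ is not in $\AC^0$. For every fixed depth $d$, we obtain a
lower bound of $n^{\Omega((\log\log n)^{1/3^d})}$ on the size, whenever $n$ is a
large power of two. The bound holds for non-uniform circuits. It applies even if
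the circuit only has to tell isomorphic Steiner loops from non-isotopic ones.

The hard instances are loops $S_f$ indexed by Boolean functions $f$ on a vector
space over $\F$. Linearly equivalent functions give isomorphic loops. As in
\cite{Fleischer18}, a Cayley circuit names an element
without reference to any particular table. In our family, the same circuits work
for all $f$. Instead of evaluating them on all possible inputs, we count these
inputs, and find that at most $n^{\bigO(\log n)}$ of the loops $S_f$ lie in any
one isotopy class.

The main new ingredient is a random restriction whose fixed part is invariant
under a randomly placed copy of a large general linear group. Any linear
equivalence between the unfixed parts therefore extends to the whole input. At
the same time, the fixed part is random enough to simplify one layer of a
circuit. After $d$ such restrictions, a small circuit accepts far more loops than
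an isotopy class can hold.

The corresponding question for groups remains open. We discuss it in
Section~\ref{sec:groups}.

\section{Preliminaries}

\subparagraph{Algebra.}

A \emph{quasigroup} is a finite set with a binary operation whose table is a
Latin square. We write $y/b$ and $b \backslash y$ for the unique solutions $x$ of
$xb = y$ and $bx = y$, respectively. A \emph{loop} is a quasigroup with an
identity element. An \emph{isotopy} between quasigroups is a triple
$(\alpha,\beta,\gamma)$ of bijections with $\alpha(p)\beta(q) = \gamma(pq)$ for
all $p,q$. Two quasigroups lie in the same \emph{main class} if they become
isotopic after permuting the roles of rows, columns and symbols in one of them.

A \emph{Steiner loop} is a commutative loop satisfying $p(pq) = q$. The sets
$\{p,q,pq\}$, for distinct non-identity elements $p$ and $q$, form a Steiner
triple system. Two Steiner loops are isomorphic exactly when their triple
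systems are. Permuting the roles of rows, columns and symbols does not change
the table of a Steiner loop, so two Steiner loops in the same main class are
isotopic.

A \emph{Cayley circuit}~\cite{Fleischer18} is an acyclic network of input gates
and product gates, each product gate having an ordered pair of predecessors. It
can be evaluated in any quasigroup once elements have been assigned to its input
gates. Homomorphisms commute with this evaluation.

All vector spaces are finite and over $\F$, and $\log$ is the binary logarithm.
The \emph{rank} of a set of vectors is the dimension of its span. A
\emph{colouring} of a space $V$ is a map $V \setminus \{0\} \to \{0,1\}$. A pair
$(f_1,f_2)$ of colourings of $V$ is \emph{linked} if $f_2 = f_1 \circ M$ for some
invertible linear map $M$.

\subparagraph{Complexity.}

Boolean circuits consist of AND and OR gates of unbounded fan-in and of NOT
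gates. Only AND and OR gates contribute to size and depth. The classes $\AC^0$
and $\qAC^0$ are given by circuit families of constant depth and of size
$n^{\bigO(1)}$ and $2^{(\log n)^{\bigO(1)}}$, respectively. By H{\aa}stad's
bound~\cite{Hastad86}, $\Parity$ is not in $\qAC^0$.

A table is normally encoded by writing its entries in binary. We only assume
that each bit of the encoding is determined by at most two cells of the table.

\section{Cayley Circuits for a Family of Loops}

Let $V = \F^r$ with $r \ge 1$, and let $G = V \times \F \times \F$ be the
elementary Abelian group of order $n = 2^{r+2}$. Put $e = (0,1,0)$ and
$c = (0,0,1)$. For $x \in V \setminus \{0\}$, let $H_x = \gen{(x,0,0),e,c}$. These
are pairwise distinct subgroups of order $8$. For a colouring $f$ of $V$, we
define an operation on $G$ by
\begin{equation*}
  p \circ_f q =
  \begin{cases}
    p + q + f(x)\,c & \text{if $\gen{p,q,c} = H_x$}, \\
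    p + q & \text{if $\gen{p,q,c}$ is none of the subgroups $H_x$},
  \end{cases}
\end{equation*}
and we denote the resulting structure by $S_f$. Cells $(p,q)$ of the second kind
are called \emph{plain}. Each $x$ accounts for $24$ cells, so all but fewer than
$6n$ cells are plain. In the language of triple systems, we have switched one
Pasch configuration of a projective space for each $x$ with $f(x) = 1$;
see~\cite{CR99} for this classical operation.

\begin{lemma}\label{lem:loops}
  Each $S_f$ is a Steiner loop, and its table determines $f$. If $(f_1,f_2)$ is
  linked, then $S_{f_1}$ and $S_{f_2}$ are isomorphic.
\end{lemma}

\begin{proof}
  The subgroup $\gen{p,q,c}$ does not change when $p$ and $q$ are swapped or when
  $q$ is replaced by $p \circ_f q$. Hence the operation is commutative, and in
  $p \circ_f (p \circ_f q)$ the same multiple of $c$ is added twice, which leaves
  $q$. In particular, all translations are bijective. The cells $(0,q)$ are
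  plain, so $0$ is an identity element. The value $f(x)$ can be read from
  $(x,0,0) \circ_f e = (x,1,f(x))$. Finally, if $f_2 = f_1 \circ M$, then
  $(x,s,s') \mapsto (Mx,s,s')$ is an automorphism of $G$ that fixes $c$ and maps
  $H_x$ to $H_{Mx}$. It is therefore an isomorphism from $S_{f_2}$ to $S_{f_1}$.
\end{proof}

Next, we name all elements by short Cayley circuits that do not depend on $f$.
Let $v_1,\dots,v_r$ be a basis of $V$, and let $B$ consist of the $r+3$ elements
$(v_1,0,0),\dots,(v_r,0,0)$, $(v_1,1,0)$, $e$ and $c$.

\begin{lemma}\label{lem:circuits}
  For each $p \in G$, there is a Cayley circuit $\C_p$ with inputs from $B$ and
  at most $r+1$ product gates whose value in $S_f$ is $p$ for every colouring
  $f$.
\end{lemma}

\begin{proof}
  It suffices to compute $p$ in $G$ using plain cells only. A cell $(q,q')$ is
  plain if $\gen{q,q',c}$ has order less than $8$ or does not contain $e$.

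  We have $0 = c + c$. For $x \ne 0$, the element $(x,0,0)$ is a sum of at most
  $r$ elements $(v_i,0,0)$, and the subgroups that occur while adding them lie in
  $V \times \{0\} \times \F$. The element $(x,1,0)$ belongs to $B$ if
  $x \in \{0,v_1\}$. Otherwise, we write it as $(x+v_1,0,0) + (v_1,1,0)$. In the
  subgroup generated by these summands and $c$, every element with middle
  coordinate $1$ has first coordinate $v_1$ or $x$, so this subgroup avoids $e$.
  Lastly, $(x,s,1) = (x,s,0) + c$, and the cells $(q,c)$ are plain.
\end{proof}

\begin{proposition}\label{prop:count}
  For every quasigroup $Q$ of order $n$, there are at most $n^{r+5}$ colourings
  $f$ such that $S_f$ is isotopic to $Q$.
\end{proposition}

\begin{proof}
  Let $(\alpha,\beta,\gamma)$ be an isotopy from $S_f$ to $Q$. Since $0$ is the
  identity of $S_f$, we have $\alpha(p) = \gamma(p)/\beta(0)$ and
  $\beta(q) = \alpha(0) \backslash \gamma(q)$. Thus $\gamma$ is an isomorphism
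  from $S_f$ to $(Q,*)$, where
  \begin{equation*}
    y * z = (y/\beta(0)) \cdot (\alpha(0) \backslash z).
  \end{equation*}
  By Lemma~\ref{lem:circuits}, the element $\gamma(p)$ is the value of $\C_p$ in
  $(Q,*)$ when each input $b \in B$ is replaced by $\gamma(b)$. The circuits do
  not depend on $f$. So the $r+5$ elements $\alpha(0)$, $\beta(0)$ and
  $\gamma(b)$, for $b \in B$, determine both $*$ and $\gamma$. These in turn
  determine the table of $S_f$, and hence $f$.
\end{proof}

\section{Lower Bounds for Quasigroup Isomorphism}

In view of Proposition~\ref{prop:count}, it remains to show that a small circuit
which accepts all linked pairs must, for some $f_1$, accept $(f_1,f_2)$ for a
very large number of colourings $f_2$.

\subsection{Symmetric Restrictions}

The \emph{positions} of $V = \F^r$ are the vectors $(x,0)$ and $(0,x)$ in
$V \times V$ with $x \ne 0$. They form the first and the second \emph{side},
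respectively. We regard a pair $(f_1,f_2)$ of colourings as the assignment that
gives $(x,0)$ the bit $f_1(x)$ and $(0,x)$ the bit $f_2(x)$. A Boolean function
of such pairs \emph{has rank at most $j$} if it depends only on a set of positions
of rank at most $j$. Negation preserves this property.

Throughout Sections~4.1 to~4.3, let $k$ be an integer with
$1 \le k \le \frac12 \log r$, and put
\begin{equation*}
  w = 2^k, \qquad t = 2^{\floor{r/(10k)}}, \qquad a = 100k^2, \qquad
  m = \floor{r/(4a)}.
\end{equation*}
Then $w \le \sqrt r$ and $2^{r/(5\log r)-1} \le t \le 2^{r/(10k)}$. We assume that
$r$ exceeds a suitable absolute constant, so that
\begin{gather}
  2(tw)^2 \le 2^{r/4} \quad\text{and}\quad w\,(tw2^w)^k \le 2^{r/4},
  \label{eq:small} \\
  \log t - k - 5 \ge r/(20k), \label{eq:logt} \\
  t \ge 8kr\,w^{17}2^w, \label{eq:large} \\
  m \ge r/(500k^2). \label{eq:m}
\end{gather}

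Our restrictions are modelled on the $r$-dimensional space
\begin{equation*}
  Z = \F^{a \times m} \times \F^{m \times a} \times \F^{r-2am},
\end{equation*}
whose last factor has dimension at least $r/2$. The \emph{label} of
$(X,Y,u) \in Z$ is the pair $(XY,u)$, where $XY$ is the matrix product. Let
$W = \F^m$ be the space of row vectors. We embed it by $\iota \colon W \to Z$,
where $\iota(y) = (X,0,0)$ and $X$ has first row $y$ and all other rows zero.

We choose a linear map $P \colon V \times V \to Z$ and a map $h$ from the set
$\F^{a \times a} \times \F^{r-2am}$ of labels to $\{0,1\}$, uniformly and
independently. All probabilities below refer to this choice. We write
$P(p) = (X(p),Y(p),u(p))$, so that $X$, $Y$ and $u$ are independent, uniformly
random linear maps. The \emph{label of a position} $p$ is the label of $P(p)$,
and $p$ is \emph{live} if $P(p) \in \iota(W)$. Note that live positions lie in
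$\ker u$.

Call $P$ \emph{regular} if both $P_1 \colon x \mapsto P(x,0)$ and
$P_2 \colon x \mapsto P(0,x)$ are bijective. This happens with probability
$\prod_{i=1}^r (1-2^{-i})^2 > 1/16$. A colouring $g$ of $W$ extends to a colouring
$\hat g$ of $Z$ by
\begin{equation*}
  \hat g(z) =
  \begin{cases}
    g(y) & \text{if $z = \iota(y)$}, \\
    h(\text{label of } z) & \text{if $z \notin \iota(W)$}.
  \end{cases}
\end{equation*}
For regular $P$, the \emph{restriction} given by $(P,h)$ is the map
\begin{equation*}
  \rho(g_1,g_2) = (\hat g_1 \circ P_1,\ \hat g_2 \circ P_2)
\end{equation*}
from pairs of colourings of $W$ to pairs of colourings of $V$.

\begin{lemma}\label{lem:restriction}
  Every restriction $\rho$ has the following properties.
  \begin{enumerate}
    \item[\textup{(a)}] It maps linked pairs to linked pairs.
    \item[\textup{(b)}] The $i$-th component of $\rho(g_1,g_2)$ depends only on
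      $g_i$, and it determines $g_i$.
    \item[\textup{(c)}] If a function $\Phi$ depends only on a set $T$ of
      positions, and the live positions in $T$ have rank at most $j$, then
      $\Phi \circ \rho$ has rank at most $j$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Suppose that $g_2(y) = g_1(yN)$ for an invertible matrix $N$ and all $y \ne 0$.
  The invertible linear map $\hat N(X,Y,u) = (XN, N^{-1}Y, u)$ preserves labels
  and sends $\iota(y)$ to $\iota(yN)$. Hence $\hat g_2 = \hat g_1 \circ \hat N$,
  and so
  \begin{equation*}
    \hat g_2 \circ P_2 = (\hat g_1 \circ P_1) \circ (P_1^{-1} \hat N P_2).
  \end{equation*}
  This proves (a), and (b) is immediate from the definition.

  For (c), observe that $\rho$ assigns a constant to each position that is not
  live. A live position $p$ receives the bit at the position $\pi(p)$ of $W$,
  where $\pi(x_1,x_2)$ consists of the first rows of $X(x_1,0)$ and $X(0,x_2)$.
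  Since $\pi$ is linear, it does not increase ranks.
\end{proof}

\subsection{The Hitting Property}

A set of $j$ vectors has at most $2^j$ subsums. A similar count of subproducts
appears in~\cite{Fleischer18}. Here, we use
the bound on subsums to find many independent vectors in any large set. Estimates of the following
kind are familiar from linear hashing~\cite{ADMPT99}.

\begin{lemma}\label{lem:kernel}
  Let $T$ be a subset of a vector space, let $L$ be a uniformly random linear map
  from this space to $\F^s$, and let $j \ge 1$.
  \begin{enumerate}
    \item[\textup{(a)}] The set $T \cap \ker L$ has rank at least $j$ with
      probability at most $(\abs{T}\,2^{-s})^j$.
    \item[\textup{(b)}] It has at least $2^j$ elements with probability at most
      $(\abs{T}\,2^{1-j-s})^j$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The expected number of linearly independent ordered $j$-tuples in
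  $T \cap \ker L$ is at most $\abs{T}^j 2^{-sj}$. In case (a), there is at least
  one such tuple. In case (b), there are at least $(2^{j-1})^j$, because fewer
  than $j$ vectors span at most $2^{j-1}$ elements. Both claims follow from
  Markov's inequality.
\end{proof}

The component $u$ alone cannot keep labels apart. Many pairs of positions may
have the same difference, and this difference lies in $\ker u$ with a probability
that is too large for our union bounds. The next lemma shows that the matrix
product separates most such pairs.

\begin{lemma}\label{lem:product}
  Let $A_1,\dots,A_t$ be pairwise disjoint sets of at most $w$ positions each.
  With probability at least $1 - 2 \cdot 2^{-4kr}$, there are fewer than $t/4$
  pairs $\{p,p'\}$ that lie in a common set $A_i$ and satisfy
  \begin{equation*}
    (X(p),Y(p)) \ne (X(p'),Y(p')) \quad\text{and}\quad X(p)Y(p) = X(p')Y(p').
  \end{equation*}
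\end{lemma}

\begin{proof}
  We show that, except with probability $2^{-4kr}$, fewer than $t/8$ of these
  pairs have $X(p) \ne X(p')$. The same bound for $Y(p) \ne Y(p')$ follows by
  transposing all matrices.

  Fix the map $X$. For each pair $\{p,p'\}$ in a common set $A_i$ with
  $X(p) \ne X(p')$, choose a row in which the two matrices differ. Let $\xi$ and
  $\xi'$ be this row of $X(p)$ and of $X(p')$, and put
  \begin{equation*}
    \theta = (\xi_1 p + \xi'_1 p',\ \dots,\ \xi_m p + \xi'_m p')
    \in (V \times V)^m.
  \end{equation*}
  The tuple $\theta$ has at most three distinct non-zero entries. Since
  $\xi \ne \xi'$, one of its entries is $p$ or $p'$. Each position belongs to fewer
  than $w$ pairs, so no tuple arises from more than $3w$ pairs. Let $\Theta$ be the
  set of all tuples obtained. Then $\abs{\Theta} \le tw^2/2$.

  Let $Y_\ell(p)$ denote the $\ell$-th row of $Y(p)$. The map
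  \begin{equation*}
    L \colon (V \times V)^m \to \F^a, \qquad
    L(p_1,\dots,p_m) = Y_1(p_1) + \dots + Y_m(p_m)
  \end{equation*}
  is a uniformly random linear map. We have
  $L(\theta) = \xi Y(p) + \xi' Y(p')$, which is a row of
  $X(p)Y(p) + X(p')Y(p')$. So if the two products agree, then
  $\theta \in \ker L$.

  Let $j = \log t - k - 5$, that is, $2^j = t/(32w)$. By
  Lemma~\ref{lem:kernel}(b) and~\eqref{eq:logt}, the probability that
  $\abs{\Theta \cap \ker L} \ge 2^j$ is at most
  \begin{equation*}
    \bigl(32w^3 2^{-a}\bigr)^j = 2^{(3k+5-100k^2)j}
    \le 2^{-80k^2 \cdot r/(20k)} = 2^{-4kr}.
  \end{equation*}
  Otherwise, the products agree for fewer than $3w \cdot 2^j < t/8$ of the pairs.
\end{proof}

We say that $(P,h)$ \emph{hits} an assignment $\sigma \colon A \to \{0,1\}$ on a
set $A$ of positions if no position in $A$ is live and $h$ maps the label of each
$p \in A$ to $\sigma(p)$. If $P$ is regular, this implies that all pairs
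$\rho(g_1,g_2)$ agree with $\sigma$.

\begin{proposition}\label{prop:hitting}
  Let $\sigma_1,\dots,\sigma_t$ be assignments on pairwise disjoint sets
  $A_1,\dots,A_t$ of at most $w$ positions each. The probability that $P$ is
  regular and $(P,h)$ hits none of them is at most $4 \cdot 2^{-4kr}$.
\end{proposition}

\begin{proof}
  Let $T = A_1 \cup \dots \cup A_t$ and $D = T \cup (T+T)$. By~\eqref{eq:small},
  we have $\abs{D} \le 2^{r/4}$. The map $u$ takes values in a space of dimension
  at least $r/2$. So, by Lemma~\ref{lem:kernel}(a), the set $D \cap \ker u$ has
  rank less than $16k$, except with probability $2^{-4kr}$. In that case, it has
  fewer than $w^{16}$ elements, and we obtain three facts.
  \begin{enumerate}
    \item[(i)] Fewer than $w^{16}$ positions in $T$ are live.
    \item[(ii)] Each value of $u$ is taken by fewer than $w^{16}$ positions in
      $T$, since their differences from any one of them lie in $D \cap \ker u$.
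    \item[(iii)] Fewer than $w^{16}$ pairs of positions in $T$ from different
      sides share a value of $u$, since such a pair is determined by its sum.
  \end{enumerate}
  Fix a regular $P$ for which these facts and the conclusion of
  Lemma~\ref{lem:product} hold. It suffices to show that, over the choice of $h$,
  the probability of hitting no $\sigma_i$ is at most $2^{-4kr}$.

  Discard every set $A_i$ that contains a live position or two positions with the
  same label. If two distinct positions $p,p'$ from the same side have the same
  label, then $u(p) = u(p')$, while $P(p) \ne P(p')$ by regularity. Such a pair is
  therefore counted in Lemma~\ref{lem:product}. Together with (i), (iii)
  and~\eqref{eq:large}, this shows that at most $2w^{16} + t/4 \le t/2$ sets are
  discarded.

  By (ii), each set shares a value of $u$ with at most $w^{17}$ sets, itself
  included. We can thus greedily select at least $t/(2w^{17})$ of the remaining
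  sets so that no two of them share a value of $u$. All positions in the selected
  sets have different labels, and none is live. The corresponding assignments are
  hence hit independently, each with probability at least $2^{-w}$.
  By~\eqref{eq:large}, the probability that none is hit is at most
  $\exp\bigl(-2^{-w}t/(2w^{17})\bigr) \le 2^{-4kr}$.
\end{proof}

\subsection{A Switching Lemma}

A \emph{flat} is the set of all positions in the span of some set of positions.
A flat of rank at most $k$ has fewer than $w$ elements. A \emph{term} is an
assignment whose domain is a flat, and its rank is the rank of this flat. We
identify a term with the function that tests agreement with it. Every function of
rank at most $k$ is an OR of terms of rank at most $k$. The number of such terms
is at most $2^{(r+1)k} \cdot 2^w \le 2^{2kr}$.

If a term $\tau$ properly extends a term $\kappa$, then its \emph{petal} over
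$\kappa$ is the part of $\tau$ outside the domain of $\kappa$. A
\emph{sunflower with kernel $\kappa$} consists of $t$ proper extensions of
$\kappa$ whose petals have pairwise disjoint domains. The following lemma adapts
the argument of Erd\H{o}s and Rado~\cite{ER60} to flats.

\begin{lemma}\label{lem:sunflower}
  A set $\mathcal{T}$ of terms of rank at most $k$ that contains no sunflower has
  at most $(tw2^w)^k$ elements.
\end{lemma}

\begin{proof}
  Let $b = tw2^w$. We show by downward induction on $i$ that every term $\kappa$
  of rank $i \le k$ has at most $b^{k-i}$ extensions in $\mathcal{T}$. The lemma is
  the case of the empty term. For $i = k$, the only possible extension is
  $\kappa$ itself.

  For $i < k$, take a maximal collection of proper extensions of $\kappa$ in
  $\mathcal{T}$ with disjoint petals. It has at most $t-1$ members, so its petals
  cover at most $(t-1)w$ positions. By maximality, every proper extension
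  $\tau \in \mathcal{T}$ is defined at one of these positions, say $p$. Then
  $\tau$ is defined on the flat spanned by $p$ and the domain of $\kappa$. This
  flat has rank $i+1$ and carries at most $2^w$ terms. The number of extensions of
  $\kappa$ is thus at most $1 + (t-1)w2^w b^{k-i-1} \le b^{k-i}$.
\end{proof}

\begin{proposition}\label{prop:switching}
  Let $\Phi$ be an OR or an AND of any number of functions of rank at most $k$.
  The probability that $P$ is regular and $\Phi \circ \rho$ fails to have rank at
  most $16k$ is at most $5 \cdot 2^{-2kr}$.
\end{proposition}

\begin{proof}
  After negating if necessary, $\Phi$ is the OR of a set of terms of rank at most
  $k$. We modify this set before $P$ and $h$ are chosen. As long as it contains a
  sunflower, say with kernel $\kappa$, we remove the $t$ members of the sunflower
  and add $\kappa$. Each step makes the set smaller, so there are at most
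  $2^{2kr}$ steps. Let $\Psi$ be the OR of the final set.

  Consider one step, and suppose that $P$ is regular and that $(P,h)$ hits one of
  the $t$ petals. Each removed term implies $\kappa$. Conversely, if
  $\rho(g_1,g_2)$ satisfies $\kappa$, then it satisfies the removed term whose
  petal is hit. So this step does not change the OR on the image of $\rho$. By
  Proposition~\ref{prop:hitting}, the probability that $P$ is regular and
  $\Phi \circ \rho \ne \Psi \circ \rho$ is at most
  $2^{2kr} \cdot 4 \cdot 2^{-4kr}$.

  By Lemma~\ref{lem:sunflower} and~\eqref{eq:small}, the function $\Psi$ depends
  only on a set $T$ of at most $2^{r/4}$ positions. By
  Lemma~\ref{lem:kernel}(a), the set $T \cap \ker u$ has rank less than $16k$,
  except with probability $2^{-4kr}$. This set contains all live positions in $T$,
  so Lemma~\ref{lem:restriction}(c) completes the proof.
\end{proof}

\subsection{The Complexity Landscape of Quasigroup Isomorphism}

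We now apply one restriction for each layer of a circuit. A single restriction
leaves a smaller instance of the same problem, so the next one can hide a fresh
symmetry group inside it.

\begin{theorem}\label{thm:colourings}
  Let $r$ be sufficiently large, and let $k,d \ge 1$ be integers with
  $(23k)^{3^d} \le \log r$. Consider a circuit of depth $d$ and size at most
  $2^{kr}$ whose inputs are functions of rank at most $k$ of a pair of colourings
  of $\F^r$. If it accepts all linked pairs, then there is a colouring $f_1$ such
  that it accepts $(f_1,f_2)$ for at least $2^{2^{\sqrt r}}$ colourings $f_2$.
\end{theorem}

\begin{proof}
  Let $k_0 = k$ and $r_0 = r$, and define
  \begin{equation*}
    k_{i+1} = 500k_i^3, \qquad r_{i+1} = \floor{r_i/(400k_i^2)}.
  \end{equation*}
  Since $500 \le 23^2$, we have $23k_i \le (23k)^{3^i} \le \log r$ for all
  $i \le d$. We claim that $k_i r_i \ge kr$ for all $i \le d$. If this holds for
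  some $i$, then $r_i \ge r/\log r$ and $k_i \le \frac12 \log r_i$. Hence the
  preceding results apply with $(r_i,k_i)$ in place of $(r,k)$. In particular,
  \eqref{eq:m} gives $k_{i+1}r_{i+1} \ge k_i r_i$, which proves the claim.

  We choose restrictions $\rho_1,\dots,\rho_d$, where $\rho_{i+1}$ maps pairs of
  colourings of $\F^{r_{i+1}}$ to pairs of colourings of $\F^{r_i}$. We maintain the
  following invariant: the inputs and all gates of depth at most $i$, composed
  with $\rho_1 \circ \dots \circ \rho_i$, have rank at most $k_i$. For $i = 0$, this
  is the hypothesis on the inputs.

  Given the invariant for $i < d$, each gate of depth $i+1$ has become an AND or an
  OR of functions of rank at most $k_i$. There are at most $2^{k_i r_i}$ such
  gates. By Proposition~\ref{prop:switching}, the probability that $P$ is regular
  and one of them fails to get rank at most $16k_i \le k_{i+1}$ is at most
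  $5 \cdot 2^{-k_i r_i} < 1/16$. As $P$ is regular with probability greater than
  $1/16$, some restriction $\rho_{i+1}$ works for all of these gates. The inputs
  and the gates of smaller depth keep rank at most $k_i$ by
  Lemma~\ref{lem:restriction}(c).

  Let $\rho = \rho_1 \circ \dots \circ \rho_d$. The output of the circuit on
  $\rho(g_1,g_2)$ depends only on a set $T$ of at most $2^{k_d} \le r$ positions of
  $\F^{r_d}$. Let $g_1$ be the all-zero colouring. The pair $\rho(g_1,g_1)$ is linked
  by Lemma~\ref{lem:restriction}(a), so it is accepted. Consequently,
  $\rho(g_1,g_2)$ is accepted whenever $g_2(y) = 0$ for all $(0,y) \in T$. This
  leaves at least $2^{r/\log r} - 1 - r \ge 2^{\sqrt r}$ values of $g_2$ free. By
  Lemma~\ref{lem:restriction}(b), the resulting pairs have the same first
  component and pairwise distinct second components.
\end{proof}

\begin{theorem}\label{thm:main}
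  Let $n = 2^{r+2}$ be sufficiently large, and let $k \ge 2$ and $d \ge 1$ be
  integers with $(23k)^{3^d} \le \log r$. Every circuit of depth $d$ that accepts
  all pairs of isomorphic Steiner loops of order $n$ and rejects all pairs of
  non-isotopic ones has size greater than $2^{kr}$.
\end{theorem}

\begin{proof}
  Suppose that such a circuit has size at most $2^{kr}$, and run it on the tables
  of $S_{f_1}$ and $S_{f_2}$. Each cell depends on at most one position, so each
  input bit has rank at most $2$. By Lemma~\ref{lem:loops}, all linked pairs are
  accepted. Theorem~\ref{thm:colourings} yields a colouring $f_1$ and at least
  $2^{2^{\sqrt r}}$ colourings $f_2$ for which the circuit accepts. All of these
  loops $S_{f_2}$ must be isotopic to $S_{f_1}$. By
  Proposition~\ref{prop:count}, there are at most $n^{r+5} = 2^{(r+2)(r+5)}$ of
  them, a contradiction for large $r$.
\end{proof}

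\begin{corollary}\label{cor:main}
  The problem $\QI$ is not in $\AC^0$. More precisely, let $n$ range over the
  powers of two. For each fixed $d$, circuits of depth $d$ for $\QI$ have size
  $n^{\Omega((\log\log n)^{1/3^d})}$. Circuits of polynomial size have depth
  $\Omega(\log\log\log\log n)$.
\end{corollary}

\begin{proof}
  For the size bound, apply Theorem~\ref{thm:main} with
  $k = \lfloor (\log r)^{1/3^d}/23 \rfloor$. If the size is polynomial, then it is
  at most $2^{kr}$ for a constant $k \ge 2$, and the theorem forces
  $(23k)^{3^d} > \log r$.
\end{proof}

Together with the upper bound of~\cite{CGLW25}, this places $\QI$ in
$\qAC^0 \setminus \AC^0$. The problem is thus neither in $\AC^0$ nor hard for
$\Parity$ under $\AC^0$ reductions.

Since Theorem~\ref{thm:main} leaves a gap between isomorphism and isotopy, it
covers several related problems at once. Recall that the \emph{Latin square
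graph} of a table has the cells as vertices, two cells being adjacent if they
share a row, a column or a symbol.

\begin{corollary}\label{cor:others}
  The lower bounds of Corollary~\ref{cor:main} also hold for
  \begin{enumerate}
    \item[\textup{(a)}] isotopy and main class equivalence of Latin squares of
      order $n$,
    \item[\textup{(b)}] isomorphism of Steiner triple systems on $n-1$ points,
      given by the characteristic vectors of their sets of triples,
    \item[\textup{(c)}] isomorphism of Latin square graphs on $n^2$ vertices,
      given by adjacency matrices,
    \item[\textup{(d)}] linear and affine equivalence of Boolean functions, given
      by truth tables of length $n$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  In (a), (b) and (c), each input bit is determined by at most two cells of a
  Steiner loop, and isomorphic loops give positive instances. For (a) and (b),
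  non-isotopic Steiner loops give negative instances, as noted in the
  preliminaries.

  For (c), we recall the standard argument. Call the rows, columns and symbol
  classes \emph{lines}. A cell outside a line has two neighbours on it, and two
  cells on a line have two common neighbours outside it. Hence a clique that is
  not contained in a line has at most four vertices. For $n \ge 5$, a graph
  isomorphism therefore maps lines to lines. It preserves disjointness, so it
  permutes the three classes of lines, and the two tables lie in the same main
  class. Thus Theorem~\ref{thm:main} applies in all three cases.

  For (d), let $n = 2^r$ and extend colourings by the value $0$ at the origin.
  Linked pairs are linearly equivalent, and at most $2^{r^2+r}$ functions are
  affinely equivalent to a given one. The bounds now follow from
  Theorem~\ref{thm:colourings} in the same way as before.
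\end{proof}

\subsection{Connections to Group Isomorphism}
\label{sec:groups}

Every loop $S_f$ differs from the group $G$ in fewer than $6n$ of its $n^2$
cells. Moreover, Corollary~\ref{cor:others}(d) shows that isomorphism of groups
with a distinguished subset is not in $\AC^0$, even for elementary Abelian
$2$-groups. One might therefore hope to adapt the proof to groups without any
extra structure.

A theorem of Dr\'apal~\cite{Drapal92} stands in the way: two group tables on the
same $n$-element set that differ in fewer than $n^2/9$ cells describe isomorphic
groups. A restriction that fixes more than eight ninths of a group table thus
fixes its isomorphism type as well. Our argument depends on fixing almost all
cells while leaving the isomorphism type undetermined, so it gives no lower bound
for group isomorphism.

\section{Summary and Outlook}

We showed that quasigroup isomorphism is not in $\AC^0$, and we obtained the same
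conclusion for the related problems on Latin squares, Steiner triple systems,
Latin square graphs and Boolean functions. Cayley circuits shared by a whole
family of tables bound the number of positive instances. Restrictions with a
hidden symmetry group force a small circuit to exceed this bound.

The most prominent remaining question is whether group isomorphism is in
$\AC^0$. By the discussion above, a negative answer needs an argument that leaves
a constant fraction of the table undetermined, or one that avoids restrictions
altogether.

There is also a wide gap between our exponent $(\log\log n)^{1/3^d}$ and the
exponent $\log n$ of the known circuits. Two features of the proof limit the
exponent. The dimension shrinks by a factor of order $k^2$ in each round, which
causes the dependence on $d$. In addition, a flat of rank $k$ may contain $2^k - 1$
positions, which confines the hitting argument to $k = \bigO(\log\log n)$. Is there
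a lower bound of $n^{\Omega(\log\log n)}$ for every constant depth? Can size
$n^{o(\log n)}$ be achieved in some constant depth?

\end{document}
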